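# A counting proof of the Basak–Swartz theorem on pseudomanifolds with relatively few edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basak and Swartz proved that if a normal 3-pseudomanifold $\Delta$ satisfies $g_2(\Delta)=g_2(\operatorname{lk}u)$ for a vertex $u$, then $\Delta$ arises by facet subdivisions from a complex whose graph is the graph of a vertex star. We give a one-page proof that uses only Euler's formula and a count of degrees. The proof also yields the inequality $g_2(\Delta)\ge g_2(\operatorname{lk}u)$, and it works in every dimension $d\ge3$. We then give direct proofs of the applications in their paper.

## 1. Introduction

All complexes are finite and simplicial. We write $G(\Delta)$ for the graph of $\Delta$, and $\operatorname{lk}$ and $\operatorname{st}$ for links and closed stars. If $\Delta$ has dimension $d$ and has $f_i$ faces of dimension $i$, then
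$$g_2(\Delta)=f_1-(d+1)f_0+\binom{d+2}{2}.$$

A *normal $d$-pseudomanifold* is a connected pure $d$-complex in which every $(d-1)$-face lies in exactly two facets and every smaller face has a connected link. For $d=3$, vertex links are connected closed surfaces and edge links are cycles. A vertex is then *singular* if its link is not a sphere. A *facet subdivision* replaces a facet by the cone over its boundary from a new vertex.

**Theorem 1.** *Let $u$ be a vertex of a normal 3-pseudomanifold $\Delta$. Then $g_2(\Delta)\ge g_2(\operatorname{lk}u)$. Equality holds if and only if $\Delta$ is obtained by zero or more facet subdivisions from a normal 3-pseudomanifold $\Delta'$ that contains $u$ and satisfies $G(\Delta')=G(\operatorname{st}_{\Delta'}u)$.*

### Previous work

The inequality is due to Kalai [7], with Fogelsanger's rigidity theorem [5] covering singular links. The description of equality is the main theorem of Basak and Swartz [4, Theorem 5.9]. Their proof uses:

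- generic rigidity and stresses, including Fogelsanger's theorem and the cone lemma;
- an analysis of induced cycles, which shows that vertices outside $\operatorname{st}u$ have stacked links;
- four lemmas for recognizing connected sums, handle additions, vertex foldings and edge foldings;
- a case analysis on the number of singular vertices of a missing tetrahedron, in which one case leaves the class of normal pseudomanifolds.

I know of no other proof in dimension three. Later work such as [2] quotes the theorem from [4]. A version in higher dimensions appears in [3, §4].

Our starting point is Gromov's idea [6, pp. 211–212] of counting the edges that meet a set of vertices, and of passing such counts from links to stars. Tay [10] and Bagchi and Datta [1] developed this method, and Lemma 2 below is the known surface case. Bagchi and Datta combined the method with the cutting of handles to characterize $g_2=0$.

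### What is new

The contribution is the proof. Its new step is Lemma 3. A minimal vertex set that attains Gromov's bound is completely joined to a triangle, and this forces its average degree below five. This step replaces all four ingredients listed above, and it makes no distinction between singular and nonsingular vertices.

Section 2 is the entire proof of Theorem 1. Section 3 extends it to all dimensions $d\ge3$. Section 4 derives the applications [4, Theorems 6.1, 6.2 and 7.1], again without using any lemma of [4].

## 2. Proof of Theorem 1

Any two facets of a normal pseudomanifold are joined by a chain of facets in which consecutive ones share a face of codimension one. This follows by induction on dimension, since the complex and its vertex links are connected. We call this property *strong connectivity*. It implies that a normal pseudomanifold contains no other one of the same dimension.

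For a set $A$ of vertices, let $e(A)$ be the number of edges with at least one end in $A$. We say that $A$ *misses* a face if it is disjoint from that face.

**Lemma 2.** *In a triangulated connected closed surface $S$, every vertex set $B$ that misses some triangle satisfies $e(B)\ge3|B|$.*

*Proof.* Let $H$ be the graph $G(S)$ with $B$ deleted, and suppose it has $n$ vertices and $m$ edges. We have
$$f_1(S)=3\bigl(f_0(S)-\chi(S)\bigr),\qquad m\le3\bigl(n-\chi(S)\bigr).$$
Subtracting gives the lemma.

The inequality is the usual Euler bound for a simple graph on a surface, and we recall its proof. Let $H$ cut $S$ into $r$ regions. Each has Euler characteristic at most $1$, so $\chi(S)\le n-m+r$. One region is the triangle missed by $B$, so $r\ge2$. The mod 2 boundary of each region is therefore a nonzero cycle in $H$, and has at least three edges. Hence $3r\le2m$, and $\chi(S)\le n-m/3$. ∎

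**Lemma 3.** *Let $A$ be a nonempty vertex set in a normal 3-pseudomanifold. If $A$ misses some facet and $e(A)\le4|A|$, then $A$ contains a vertex of degree $4$.*

*Proof.* We may assume that $A$ is minimal under inclusion among nonempty sets with these two properties. By strong connectivity there are facets $xyzp$ and $xyzv$ such that $A$ misses $xyzp$ and $v\in A$.

We claim that $x$ is adjacent to every vertex of $A$. Let $B$ be the set of neighbours of $x$ in $A$. It contains $v$, and it misses the triangle $yzp$ of the surface $\operatorname{lk}x$. By Lemma 2, at least $3|B|$ edges of $\operatorname{lk}x$ meet $B$. Another $|B|$ edges join $x$ to $B$. None of these edges meets $A\setminus B$, so
$$e(A\setminus B)\le e(A)-4|B|. \tag{1}$$
The right side is at most $4|A\setminus B|$. By minimality $A\setminus B$ is empty, which proves the claim.

The same holds for $y$ and $z$, so $3|A|$ edges join $A$ to $\{x,y,z\}$. At least one more edge has exactly one end in $A$. Indeed, deleting $z$ from the cycle $\operatorname{lk}(xy)$ leaves a path from $v\in A$ to $p\notin A$ that avoids $x,y,z$. Therefore
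$$\sum_{a\in A}\deg a\;\le\;2e(A)-(3|A|+1)\;<\;5|A|.$$
Some vertex of $A$ thus has degree at most $4$. Its degree is exactly $4$, because a closed surface has at least four vertices. ∎

*Proof of Theorem 1.* Let $A$ be the set of vertices outside $\operatorname{st}u$, and let $k$ be the number of edges outside $\operatorname{st}u$. With $L=\operatorname{lk}u$, we have $f_0(\Delta)=f_0(L)+1+|A|$ and $f_1(\Delta)=f_1(L)+f_0(L)+k$. Hence
$$\delta:=g_2(\Delta)-g_2(\operatorname{lk}u)=k-4|A|. \tag{2}$$

A facet subdivision adds one vertex and four edges to $\Delta$. It adds to $\operatorname{lk}u$ either nothing, or one vertex and three edges. So it preserves $\delta$, and by (2) every complex of the stated form has $\delta=0$.

It remains to show that $\delta\le0$ forces the stated form. This proves both the inequality and the description of equality. We use induction on $|A|$.

If $A$ is empty, then $k=0$ by (2), and we take $\Delta'=\Delta$.

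Otherwise $e(A)\le k\le4|A|$, and $A$ misses every facet containing $u$. By Lemma 3, some $v\in A$ has degree $4$. Its link is the boundary of a tetrahedron $\rho$, and $u\notin\rho$. If $\rho$ were a face of $\Delta$, then $\Delta$ would contain the boundary of the 4-simplex $v\rho$, and so would equal it. This is impossible, since $u$ is not a vertex of that simplex.

We may therefore replace the faces containing $v$ by $\rho$. The result is a normal 3-pseudomanifold of which $\Delta$ is a facet subdivision. It has the same star of $u$, the same $\delta$, and one vertex fewer outside that star. The induction hypothesis completes the proof. ∎

## 3. Higher dimensions

The same argument applies in every dimension, and to the links of faces.

**Theorem 4.** *Let $\Delta$ be a normal $d$-pseudomanifold, $d\ge3$, and let $\sigma$ be a nonempty face of dimension at most $d-3$. Then $g_2(\Delta)\ge g_2(\operatorname{lk}\sigma)$. Equality holds if and only if $\Delta$ is obtained by facet subdivisions from a normal $d$-pseudomanifold $\Delta'$ that contains $\sigma$ and satisfies $G(\Delta')=G(\operatorname{st}_{\Delta'}\sigma)$.*

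*Proof.* Let $A$ be a nonempty vertex set that misses a facet of a normal $d$-pseudomanifold. We first prove two statements.

- $(R_d)$, for $d\ge2$: $e(A)\ge(d+1)|A|$. This is Gromov's inequality.
- $(E_d)$, for $d\ge3$: if $e(A)\le(d+1)|A|$, then $A$ contains a vertex of degree $d+1$.

Lemma 2 is $(R_2)$. Let $d\ge3$ and assume $(R_{d-1})$. Choose adjacent facets $\tau p$ and $\tau v$ such that $A$ misses $\tau p$ and $v\in A$. For $x\in\tau$, let $B$ be the set of neighbours of $x$ in $A$. Applying $(R_{d-1})$ in $\operatorname{lk}x$ gives, as in (1),
$$e(A\setminus B)\le e(A)-(d+1)|B|.$$
Induction on $|A|$ now gives $(R_d)$.

For $(E_d)$, take $A$ minimal. The same inequality shows that all $d$ vertices of $\tau$ are adjacent to all of $A$. For $z\in\tau$, the cycle $\operatorname{lk}(\tau\setminus z)$ supplies one more edge leaving $A$, as before. The degrees in $A$ thus sum to at most $2(d+1)|A|-d|A|-1<(d+2)|A|$. This proves $(E_d)$.

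Now let $A$ be the set of vertices outside $\operatorname{st}\sigma$, and $k$ the number of edges outside it. Coning preserves $g_2$, so
$$g_2(\Delta)-g_2(\operatorname{lk}\sigma)=g_2(\Delta)-g_2(\operatorname{st}\sigma)=k-(d+1)|A|.$$
Facet subdivisions preserve this difference. Suppose it is at most $0$. If $A$ is empty, then $k=0$. Otherwise $(E_d)$ gives $v\in A$ whose link is the boundary of a $d$-simplex $\rho$. Since $v\sigma\notin\Delta$, we have $\sigma\not\subseteq\rho$ and $\Delta\ne\partial(v\rho)$, so $\rho\notin\Delta$. Replacing the faces containing $v$ by $\rho$ leaves $\operatorname{st}\sigma$ unchanged, and we finish by induction as before. ∎

**Remark 5.** If $A$ is the complement of a facet, then $g_2(\Delta)=e(A)-(d+1)|A|$. By $(E_d)$, if $d\ge3$ and $g_2(\Delta)\le0$, then $\Delta$ is either the boundary of a simplex or a facet subdivision of a smaller normal pseudomanifold. By induction $\Delta$ is *stacked*, that is, it arises from the boundary of a simplex by facet subdivisions. So the argument also proves the classical lower bound $g_2\ge0$, together with its equality case [11, 7, 10, 1].

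## 4. The applications

From now on $d=3$. For a vertex $u$ of a complex $K$, let $K-u$ consist of the faces that avoid $u$. Call $u$ a *graph cone point* if it is adjacent to all other vertices.

The *one-vertex suspension* of a surface $K$ at $u$, with new vertex $w$, is
$$\Sigma_{u,w}K=(w*K)\cup\bigl(u*(K-u)\bigr).$$
Subdividing the edge $uw$ shows that it is homeomorphic to the suspension of $K$, with poles $u$ and $w$.

A closed surface $K$ has $g_2(K)=6-3\chi(K)$. We also note that $G(\Delta)=G(\operatorname{st}u)$ means
$$\{u,x,y\}\in\Delta\quad\text{for every edge }xy\text{ of }\Delta. \tag{3}$$

### 4.1. The case $g_2=3$

As in [4], we use Walkup's theorem [11] that a triangulated connected closed 3-manifold with $g_2\le9$ is a sphere. A count of facets replaces both the inequalities from [9] and the classification for two singular vertices, which are used in [4].

**Theorem 6** ([4, Theorem 7.1]). *Let $\Delta$ be a normal 3-pseudomanifold with $g_2(\Delta)=3$ that is not a sphere. Then $\Delta$ is obtained by facet subdivisions from the one-vertex suspension of a triangulated $\mathbb{R}P^2$ at a graph cone point.*

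*Proof.* Undo facet subdivisions for as long as possible. Let the resulting complex, still called $\Delta$, have $n$ vertices, of which $s$ are singular. Walkup's theorem gives $s>0$.

By Theorem 1, every singular vertex $u$ has $\chi(\operatorname{lk}u)=1$ and satisfies (3). Its link is therefore a projective plane on $n-1$ vertices, and $u$ lies in $2n-4$ facets. Applying (3) twice shows that any two singular vertices form a triangle with any third vertex. So the edge joining two singular vertices lies in $n-2$ facets.

We have $f_1=4n-7$ and $f_2=2f_3$, and
$$2n-s=\sum_v\chi(\operatorname{lk}v)=2f_1-3f_2+4f_3=2f_1-2f_3.$$
Hence $s$ is even and $f_3=3n-7+s/2$.

Suppose $s>2$. By inclusion–exclusion, three singular vertices together meet $3(2n-4)-3(n-2)+2=3n-4$ facets. Thus $s\ge6$. The link of a nonsingular vertex would then contain the nonplanar graph $K_6$, so all vertices are singular. The graph of $\Delta$ is then complete, and $\binom n2=4n-7$ gives $s=n=7$. This contradicts the parity of $s$.

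So there are exactly two singular vertices, $u$ and $w$. Together they meet $2(2n-4)-(n-2)=3n-6=f_3$ facets, which is all of them. Put $K=\operatorname{lk}w$. Each triangle of $K-u$ lies in one facet avoiding $w$, and that facet must contain $u$. Thus $\Delta$ contains $\Sigma_{u,w}K$, and so equals it. By (3), $u$ is a graph cone point of $K$. ∎

### 4.2. At most two singular vertices

We recall two definitions from [4].

Let $ux'y'z'$ and $ux''y''z''$ be facets that meet only in $u$. Suppose that $x'$ and $x''$ are nonadjacent and have no common neighbour except $u$, and likewise for $y',y''$ and for $z',z''$. A *vertex folding at $u$* identifies these three pairs and deletes the identified facet.

A *pseudocompression body* is made from $K\times[0,1]$, where $K$ is a closed surface. One attaches 1-handles to $K\times\{1\}$ to obtain a connected manifold, and then cones off each boundary component.

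**Theorem 7** ([4, Theorems 6.1 and 6.2]). *Let $\Delta$ be a normal 3-pseudomanifold with $g_2(\Delta)=g_2(\operatorname{lk}u)$ and at most two singular vertices.*

1. *$\Delta$ is obtained by facet subdivisions and vertex foldings at $u$ from the one-vertex suspension of a surface at a graph cone point. If $\Delta$ has at most one singular vertex, this suspension is a stacked sphere.*
2. *$\Delta$ triangulates a pseudocompression body.*

*Proof.* By Theorem 1 we may assume (3). If $u$ is nonsingular, then $g_2(\Delta)=0$, and Theorem 1 shows that no vertex is singular. So we can choose $w\ne u$ such that all vertices other than $u$ and $w$ are nonsingular. Call these other vertices *ordinary*. Put $K=\operatorname{lk}w$. By (3), $u$ is a graph cone point of $K$.

*Blocks and seams.* The *blocks* are the complex $W=w*(K-u)$ and the individual facets of $\Delta$ that avoid both $u$ and $w$. Every facet avoiding $u$ lies in exactly one block. A *seam* is a triangle of $\Delta$ with ordinary vertices that is not in $\operatorname{lk}u$. Both facets through a seam avoid $u$, and at most one contains $w$. So each seam lies in exactly two blocks.

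Let $T$ be the multigraph whose nodes are the blocks and whose edges are the seams. Let $T_\alpha$ be the subgraph of blocks and seams that contain a face $\alpha$. We need three facts.

- *If $x$ is ordinary, then $T_x$ is a tree.* By (3), the disc $(\operatorname{lk}x)-u$ has no interior vertices, so its dual graph is a tree. We obtain $T_x$ by contracting the path of triangles that contain $w$, if there are any.
- *If $xy$ is an edge with ordinary ends, then $T_{xy}$ is connected.* This holds because $\operatorname{lk}(xy)-u$ is a path.
- *$T$ is connected.* Each $T_x$ is connected, and only $W$ contains $w$. Any two adjacent vertices of $\operatorname{lk}u$ lie in a common block, and $\operatorname{lk}u$ is connected and contains every vertex except $u$.

*Assembly.* Start with $\Sigma_{u,w}K=W\cup(u*\partial W)$. We glue on disjoint copies of the other blocks, one seam at a time. First use the seams of a spanning tree of $T$, growing outwards from $W$, and then use the remaining seams. At each stage, cone off all unglued boundary triangles from $u$.

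Gluing along a seam $t$ of the spanning tree adds one tetrahedron with one new vertex. This is the subdivision of the facet $ut$.

For a remaining seam $t$, with copies $t'$ and $t''$, we check that gluing is a vertex folding of $ut'$ onto $ut''$. The copies of an ordinary vertex $x$ in two blocks are already identified exactly when those blocks are joined in $T_x$ by a path of used seams. Let $x\in t$ have copies $x'\in t'$ and $x''\in t''$. They are distinct, because $t$ is an unused edge of the tree $T_x$. They are nonadjacent, because they are copies of the same vertex.

Suppose they have a common neighbour that is a copy of some $y\ne u$. The two edges to this neighbour come from blocks $P$ and $Q$ containing $xy$. If $y=w$, then $P=Q=W$, so $x'=x''$, a contradiction. Otherwise $P$ and $Q$ are joined by a path of used seams in the tree $T_y$. This path lies in the connected subgraph $T_{xy}$, and hence in $T_x$. Again $x'=x''$, a contradiction. So the folding is allowed.

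At the end each vertex has only one copy, since each $T_x$ is connected. The unglued boundary triangles are exactly those of $\operatorname{lk}u$. We have therefore rebuilt $\Delta$.

If $\Delta$ has at most one singular vertex, then $K$ is a sphere. The complex $\Sigma_{u,w}K$ satisfies (3), and its link of $u$ is isomorphic to $K$. It has $g_2=0$ by (2), and is stacked by Remark 5. This proves part 1.

*Topology.* At each stage, delete small open cone neighbourhoods of $u$ and $w$, and call the remainder $X$. Call the part of its boundary around $u$ the *top*. Initially $X\cong K\times[0,1]$, with top $K\times\{1\}$. Facet subdivisions do not change $X$.

The two facets of a folding avoid $w$. They meet $X$ in disjoint PL balls, each of which meets $\partial X$ in a disc of the top. Removing such balls does not change the homeomorphism type of $X$, since each removal is an elementary shelling [8, Chapter 3]. It exposes two disjoint discs in the top, which the folding identifies. This amounts to attaching a 1-handle to the top. Restoring the cones at $u$ and $w$ proves part 2. ∎
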